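# Elliptic solutions to the matrix CKP hierarchy: all flows, integrability and the Hamiltonian problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the equations of motion for poles and residues of elliptic solutions to the matrix and multi-component CKP hierarchies in all times, and prove that they are necessary and sufficient. The flows have a Lax representation and are linearized on Prym varieties. In the scalar case with $N=3$ or $N\ge5$ poles, the $t_3$-flow is not Hamiltonian for any Poisson bracket with elliptic coefficients. This answers a question of Krichever and Zabrodin. In the $n\times n$ case with $n<N$ and $N\ge15$ we prove a corresponding statement for the whole hierarchy.

## 1. Introduction

The link between poles of solutions to soliton equations and many-body problems goes back to [1]. Poles of elliptic solutions to the Kadomtsev–Petviashvili (KP) equation obey the Calogero–Moser equations [2], and the matrix KP equation leads to their spin version [3]. This correspondence is now known for all times of the matrix KP hierarchy [4, 5].

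Less is known for the CKP hierarchy, introduced in [6]. Krichever and Zabrodin [7] identified it with the restriction of the odd KP flows to the turning points of the second flow. For scalar elliptic solutions they obtained first order equations for the poles and related the phase space to Prym varieties. They left open whether these equations are Hamiltonian. Recently Zabrodin [8] derived necessary equations for poles and residues in the matrix case for the time $t_3$, and posed the problem of extending them to the whole hierarchy.

We treat both problems. Let $\mathcal M$ be the set of data $(x_i,a_i)_{i=1}^N$, where the $x_i$ are distinct points of an elliptic curve $\mathcal E$ and the $a_i\in\mathbb C^n$ satisfy $a_i^Ta_i=1$. Put
$$x_{ij}=x_i-x_j,\quad g_{ij}=a_i^Ta_j,\quad \rho_i=a_ia_i^T,\quad A=(a_1,\dots,a_N),\quad G=AA^T.$$
With the function $\phi$ of the appendix, introduce the Lax matrix
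$$Z_{ij}(\lambda)=-\zeta(\lambda)\delta_{ij}-(1-\delta_{ij})\,g_{ij}\,\phi(x_{ij},\lambda).\tag{1}$$
Below, $\operatorname{res}$ means the residue at $\lambda=0$.

**Theorem 1.** *(a) Every point of $\mathcal M$ is the pole data of exactly one elliptic Lax operator of the matrix CKP hierarchy (see Definition 1).*

*(b) For odd $k$, a family of such operators satisfies the Lax equation in $t_k$ if and only if*
$$\partial_{t_k}x_i=\operatorname{res}\,(Z^k)_{ii},\qquad \partial_{t_k}a_i=-\sum_{j\ne i}a_j\operatorname{res}\big[(Z^k)_{ij}\,\phi(x_{ji},\lambda)\big].\tag{2}$$
*These flows commute and have the form $\dot Z=[M,Z]$.*

*(c) If $G$ is diagonal with distinct non-zero eigenvalues, the same holds for the times $t_{\alpha,k}$ of the multi-component hierarchy, with $Z^k$ replaced by $Z^k\Pi_\alpha$. Here $\Pi_\alpha$ are the spectral projectors defined in Section 3.*

We denote these vector fields by $V_k$ and $V_{\alpha,k}$. For $k=3$ we recover the equations of [8], corrected by a common rotation of the vectors $a_i$ (Remark 2).

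**Theorem 2.** *Let $1\le n\le N$ and $N\ge2$. Modulo $O(n)$, permutations and signs of the $a_i$, a generic level set of $\det(z-Z(\lambda))$ is a dense subset of a translate of the Prym variety of the spectral curve. All flows are linear on it, and the $V_{\alpha,k}$ span its tangent space.*

In the next theorem, "rational" means rational in $\wp(x_i)$, $\wp'(x_i)$ and $g_{ij}$. The bracket may be degenerate.

**Theorem 3.** *(a) Let $n=1$, and let $N=3$ or $N\ge5$. There are no rational Poisson bivector $\pi$ and rational function $H$ such that the system*
$$\dot x_i=3\sum_{j\ne i}\wp(x_i-x_j)$$
*has the form $V_3=\pi(dH)$.*

*(b) Let $2\le n<N$ and $N\ge15$. There are no rational $\pi$ and $H$, preserved by all the $V_{\alpha,k}$, with $V_3=\pi(dH)$. In particular, the flows are not generated by rational Hamiltonians in involution.*

The matrix (1) is the Lax matrix of [3] at a turning point, shifted by $\zeta(\lambda)$ as in [4, 5]. For generic data, the necessity in Theorem 1(b) is what one expects from combining [5] and [7]. We give a direct proof, which also yields sufficiency and needs no genericity. Theorem 2 extends the scalar picture of [7]. Theorem 3 rests on the variation of periods, in the spirit of Donagi and Markman [9].

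Section 2 recalls the hierarchy. In Section 3 we study the system (2), and in Section 4 we prove Theorem 1. Sections 5 and 6 contain the proofs of Theorems 2 and 3. Section 7 is a conclusion, and the appendix lists the special functions.

## 2. The CKP hierarchy: the Lax–Sato formalism

We follow [8]. The Lax operator $\mathcal L=\partial_x+u_1\partial_x^{-1}+\dots$ has $n\times n$ coefficients and satisfies $\mathcal L^\dagger=-\mathcal L$, where $(u\partial_x^m)^\dagger=(-\partial_x)^mu^T$. It can be written as
$$\mathcal L=W\partial_xW^{-1},\qquad W=I+\sum_{k\ge1}\xi_k\partial_x^{-k},\qquad W^\dagger=W^{-1}.$$
The multi-component hierarchy also involves commuting self-adjoint projectors $\mathcal R_\alpha=E_\alpha+O(\partial_x^{-1})$, which commute with $\mathcal L$ and sum to $I$. Here $E_\alpha$ are the diagonal matrix units. The commuting flows are
$$\partial_{t_{\alpha,k}}\mathcal L=[B_{\alpha,k},\mathcal L],\qquad \partial_{t_{\alpha,k}}\mathcal R_\beta=[B_{\alpha,k},\mathcal R_\beta],\qquad B_{\alpha,k}=(\mathcal L^k\mathcal R_\alpha)_{\ge0},$$
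with $k$ odd. The matrix hierarchy is $\partial_{t_k}\mathcal L=[(\mathcal L^k)_{\ge0},\mathcal L]$.

The symbol of $\sum p_j(x)\partial_x^j$ is $\sum p_j(x)z^j$. We write $w(x,z)$ for the symbol of $W$ and $\operatorname{res}_z$ for the coefficient of $z^{-1}$. For operators $P,P'$ with symbols $p,p'$, a standard lemma [10] states that
$$(PP'^\dagger)_{<0}=0\iff \operatorname{res}_z\,e^{(x-y)z}p(x,z)\,p'(y,-z)^T=0\tag{3}$$
as a power series in $x-y$.

**Definition 1.** An *elliptic Lax operator with pole data* $(x_i,a_i)$ is an operator $\mathcal L$ as above for which $W$ can be chosen with two properties.

1. The $\xi_k$ are meromorphic, with at most simple poles, located at the $x_i$ modulo periods. The residue of $\xi_1$ at $x_i$ is $-a_ia_i^T\neq0$.
2. $w(x+2\omega_a,z)=w(x,z)e^{2\eta_a\Lambda(z)}$ for $a=1,2$, with a matrix series $\Lambda=O(z^{-1})$.

In the multi-component case the $\mathcal R_\alpha$ are also required to have elliptic coefficients.

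**Remark 1.** This is the class of double-Bloch wave functions with simple poles and rank one residues used in [3, 5, 8]. Property 2 normalizes the spectral parameter as in [5]. In general the monodromy is $\exp(2\omega_a\kappa(z)+2\eta_a\Lambda(z))$. In the multi-component case $\kappa$ can be taken diagonal and odd. It is then removed by $z\to z+\kappa_\alpha(z)$, which amounts to a triangular linear change of times.

## 3. The equations of motion

### 3.1. The Lax representation

Let $X=\operatorname{diag}(x_i)$. From the appendix,
$$Z(\lambda+2\omega_a)=e^{2\eta_aX}Ze^{-2\eta_aX}-2\eta_a,\qquad Z(-\lambda)^T=-Z(\lambda),\qquad Z=-\frac{A^TA}{\lambda}+O(1).\tag{4}$$
Suppose that $G$ has distinct non-zero eigenvalues $\nu_\alpha$. They are simple eigenvalues of $A^TA$. Let $\Pi_\alpha(\lambda)$ be the corresponding spectral projectors of $-\lambda Z(\lambda)$. They are holomorphic near $0$, and $\Pi_\alpha(-\lambda)^T=\Pi_\alpha(\lambda)$. A constant rotation makes $G$ diagonal, and then $A\Pi_\alpha(0)=E_\alpha A$.

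To treat all flows together, put $K=Z^k\Pi$, where $\Pi$ is $I$ or $\Pi_\alpha$. A dot denotes the flow (2) with $Z^k$ replaced by $K$. Define
$$M_{ij}(\lambda)=\operatorname*{res}_{\mu=0}\phi(x_{ij},\lambda-\mu)K_{ij}(\mu)\quad(i\ne j),\qquad M_{ii}(\lambda)=\operatorname*{res}_{\mu=0}\zeta(\lambda-\mu)K_{ii}(\mu).$$

**Proposition 1.** *The flow preserves the constraints $a_i^Ta_i=1$ and the matrix $G$, and $\dot Z=[M,Z]$.*

*Proof.* The matrix $M$ has poles only on the lattice, and
$$M(\lambda+2\omega_a)=e^{2\eta_aX}Me^{-2\eta_aX}+2\eta_a\dot X,\qquad M(-\lambda)^T=-M(\lambda).\tag{5}$$
By Cauchy's formula, $Q=M-K$ is holomorphic at $0$. Its value $Q_0=Q(0)$ is antisymmetric, with off-diagonal entries $-\operatorname{res}K_{ij}\phi(x_{ji},\lambda)$. So the second equation in (2) reads
$$\dot A=-AQ_0.\tag{6}$$
This gives $\dot G=0$ and $\partial_t(A^TA)=[Q_0,A^TA]$.

Put $\Delta=\dot Z-[M,Z]$. By (4) and (5),
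$$\Delta(\lambda+2\omega_a)=e^{2\eta_aX}\Delta e^{-2\eta_aX},\qquad \Delta(-\lambda)^T=-\Delta(\lambda).$$
Near $0$ we have $[M,Z]=[Q,Z]=-[Q_0,A^TA]/\lambda+O(1)$.

The diagonal entries of $\Delta$ are thus odd elliptic functions with at most one simple pole, so they vanish. In particular $[Q_0,A^TA]_{ii}=0$, and the constraints are preserved. The off-diagonal entries are entire. Then $\Delta_{ij}/\phi(x_{ij},\lambda)$ is elliptic, has at most one simple pole and vanishes at $0$. Hence it is zero. ∎

### 3.2. The flow $t_3$

**Proposition 2.** *For $k=3$, equations (2) are*
$$\dot x_i=3\sum_{j\ne i}g_{ij}^2\,\wp(x_{ij}),\qquad \dot a_i=3\sum_{\substack{j,l\ne i\\ j\ne l}}s_{ijl}\,g_{il}\,g_{lj}\,a_j,\tag{7}$$
*where*
$$s_{ijl}=\tfrac12\wp'(x_{ij})+\big(\zeta(x_{ij})+\zeta(x_{jl})+\zeta(x_{li})\big)\wp(x_{ij}).$$

*Proof.* Write $Z=-\zeta(\lambda)-T$ and expand $Z^3$. Terms without $\zeta(\lambda)$ contribute elliptic functions of $\lambda$ with one pole, so their residues vanish. The remaining terms are given by (A1) and (A2), together with $\operatorname{res}\zeta^3=\operatorname{res}\zeta\wp=0$ and the vanishing of residues of even functions. ∎

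**Remark 2.** Put $h=\frac12\wp'+\zeta\wp$. By (A2), $s_{ijl}$ is cyclically symmetric, so
$$s_{ijl}=h(x_{jl})+(\zeta(x_{ij})+\zeta(x_{li}))\wp(x_{jl}).$$
Collecting terms, one finds that $\dot a_i$ in (7) equals the expression in Theorem 1 of [8] plus $\Omega a_i$, where
$$\Omega=3\sum_{j\ne l}h(x_{jl})\rho_j\rho_l=-\Omega^T.$$
This term comes from the $x$-independent part of $\xi_1$, which is taken to be constant in [8]. It vanishes in the rational limit, and it does not affect the evolution of $x_i$ and $g_{ij}$.

It cannot be dropped from the Lax equation, however. That equation makes $\partial_{t_3}u_1$ the $x$-derivative of an elliptic function, so $G$ must be conserved. For $N=2$, (7) gives $\dot a_i=0$, whereas without $\Omega$ one gets $\dot G=-6h(x_{12})g_{12}^2(\rho_1-\rho_2)$. Thus the equations of [8] describe the motion in a rotating frame.

## 4. Elliptic solutions of the hierarchy

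### 4.1. Construction of the dressing operator

Fix a point of $\mathcal M$ and put $Y_*=A/\lambda$. Let $\mathcal Y$ be the space of rows $Y=vY_*+Y_0(\lambda)$, where $v$ is a constant row of length $n$ and $Y_0$ is a row of $N$ power series. The vector $v$ is part of the data, which matters only if $\operatorname{rank}A<n$. We call $Y$ *regular* if $v=0$. For regular $Y$, (4) shows that $YZ\in\mathcal Y$, with $v=-Y(0)A^T$. All operations are applied to matrices row by row.

Define a series $[Y]=\sum_{k\ge0}v_kz^{-k}$ by the recursion
$$Y=v_0Y_*+Y_0,\qquad Y_{k-1}Z=v_kY_*+Y_k,\qquad Y_k\ \text{regular}.$$
Then $[Y_*]=I$, and $[YZ]=z[Y]$ for regular $Y$. Conversely, let $\ell$ be a linear map from $\mathcal Y$ to rows of power series in $z^{-1}$. Iterating the recursion shows that
$$\ell(YZ)=z\,\ell(Y)\ \text{ for all regular }Y\quad\Longrightarrow\quad \ell(Y)=[Y]\,\ell(Y_*).\tag{8}$$
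Finally, put $\langle Y,Y'\rangle=\operatorname{res}Y(\lambda)Y'(-\lambda)^T$.

**Lemma 1.** *(a) Let a tilde refer to a second point of $\mathcal M$. Let $U(\lambda)$ be holomorphic at $0$, with*
$$\tilde ZU=UZ,\qquad \tilde AU(0)=CA,\qquad U(0)A^T=\tilde A^TC$$
*for a constant matrix $C$. For $Y\in\tilde{\mathcal Y}$ with vector $v$, assign the vector $vC$ to $YU\in\mathcal Y$. Then $[YU]=[Y]^\sim\,[\tilde Y_*U]$, and $[\tilde Y_*U]=C+O(z^{-1})$.*

*(b) There is a series $D(z)=D(-z)^T=I+O(z^{-1})$ such that*
$$vv'^T+\sum_{m\ge0}z^{-m-1}\langle YZ^m,Y'\rangle=[Y](z)\,D(z)\,[Y'](-z)^T.\tag{9}$$

*Proof.* (a) For regular $Y$, the rows $(Y\tilde Z)U$ and $(YU)Z$ coincide, and so do their vectors $v$. Apply (8) to $\ell(Y)=[YU]$.

(b) Call the left-hand side $S(Y,Y';z)$. For regular $Y$ we have $\langle Y,Y'\rangle=-Y(0)A^Tv'^T$, and hence $S(YZ,Y';z)=zS(Y,Y';z)$. By (4), $S(Y,Y';z)^T=S(Y',Y;-z)$. Apply (8) in both arguments, with $D=S(Y_*,Y_*;z)$. ∎

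Take $U=\lambda$ in part (a). This gives
$$[\lambda Y]=[Y]\Lambda,\qquad \Lambda=[\lambda Y_*]=-Gz^{-1}+\dots$$
Each coefficient of $[Y]$ involves finitely many Taylor coefficients of $Y$, so $[e^{c\lambda}Y]=[Y]e^{c\Lambda}$.

Now consider the $n\times N$ matrix
$$F(x)=A\operatorname{diag}\big(\phi(x-x_i,\lambda)\big)=Y_*+O(1),$$
and let $W_0$ be the operator with symbol $[F(x)]$. Its coefficients have only simple poles, and the first one is $-\sum_i\rho_i\zeta(x-x_i)$. Since $F(x+2\omega_a)=e^{2\eta_a\lambda}F(x)$, its symbol has the monodromy required in Definition 1.

In the other variable, $F(x)$ is multiplied on the right by $e^{2\eta_a(x-X)}$ when $\lambda\to\lambda+2\omega_a$. Let $F_1(x)$ be any matrix with this property and with poles in $\lambda$ only on the lattice. By (4), the function $F_1(x)e^{(x-y)Z}F(y)|_{-\lambda}^T$ is double-periodic in $\lambda$. It is holomorphic off the lattice, so
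$$\langle F_1(x)e^{(x-y)Z},F(y)\rangle=0.\tag{10}$$

Multiply (9) by $e^{(x-y)z}$, take $\operatorname{res}_z$, and use (10) with $F_1=F$. By (3) we obtain
$$W_0D(\partial_x)W_0^\dagger=I.\tag{11}$$
So $W=W_0D(\partial_x)^{1/2}$, with the root given by the binomial series, satisfies $W^\dagger=W^{-1}$. Therefore $\mathcal L=W_0\partial_xW_0^{-1}$ is an elliptic Lax operator with the prescribed data, and $u_1=-\sum_i\rho_i\wp(x-x_i)$.

In the setting of Theorem 1(c), Lemma 1(a) with $U=\Pi_\alpha$ gives $[Y\Pi_\alpha]=[Y]e_\alpha(z)$. The $e_\alpha=E_\alpha+O(z^{-1})$ are orthogonal idempotents commuting with $\Lambda$, so they are its spectral projectors. By (9), $e_\alpha(z)D(z)=D(z)e_\alpha(-z)^T$. Hence the operators
$$\mathcal R_\alpha=W_0\,e_\alpha(\partial_x)W_0^{-1}$$
are self-adjoint, have elliptic coefficients and satisfy all the constraints of Section 2. They are the only such operators. Indeed, $W_0^{-1}\mathcal R_\alpha W_0$ must be an idempotent with constant coefficients that commutes with $\Lambda$ and has leading term $E_\alpha$.

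### 4.2. Uniqueness

**Lemma 2.** *Let $W$ be as in Definition 1, and write $w=\sum_{l\ge-1}w_l(z)(x-x_i)^l$. Then $a_i^Ta_i=1$ and $z\,w_{-1}=-\rho_iw_0$.*

*Proof.* Drop the index of $a_i$ and $\rho_i$, and expand $e^{(x-x_i)z}w=\sum_{j\ge-1}\psi_j(z)(x-x_i)^j$. Then
$$\psi_{-1}=-\rho z^{-1}+O(z^{-2}),\qquad \psi_j=\frac{z^j}{j!}\Big(I-\frac{\rho}{j+1}\Big)+O(z^{j-1})\quad(j\ge0).$$
Apply (3) to $WW^\dagger=I$, multiply by $(x-x_i)(y-x_i)$ and expand at $x=y=x_i$. This shows that all rows of all the $\psi_j$ are mutually orthogonal for the form $\operatorname{res}_zu(z)u'(-z)^T$.

Pairing $\psi_0$ with $\psi_{-1}$ gives $(I-\rho)\rho=0$, that is, $a^Ta=1$. The leading coefficient of $\psi_j$ is then invertible for $j\ge1$. So a row which is $O(z^{-2})$ and orthogonal to all the $\psi_j$ vanishes.

This applies to $(I-\rho)\psi_{-1}$. Hence $\psi_{-1}=a\,c(z)$ with $c=-a^Tz^{-1}+\dots$. Next, $a^T\psi_0=O(z^{-1})$, and orthogonality to $\psi_0$ makes its leading coefficient proportional to $a^T$. So $a^T\psi_0-pc=O(z^{-2})$ for some constant $p$, and therefore $a^T\psi_0=pc$.

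Finally, $a^T\psi_1=pzc-\frac12z^2c+a^Tw_1$ with $w_1=O(z^{-1})$. The series $c(z)c(-z)^T=-z^{-2}+\dots$ is even, so pairing $a^T\psi_1$ with $c$ gives $p=0$. Thus $zc+a^Tw_0=0$, as claimed. ∎

Let $w,\tilde w$ come from two elliptic Lax operators with the same data, and suppose that $\xi_j=\tilde\xi_j$ for $j<k$. By Lemma 2 the residues of $\xi_k$ are determined by $\xi_{k-1}$, so $\xi_k-\tilde\xi_k$ is entire.

Under the shift by $2\omega_a$ this difference changes by $2\eta_a$ times a constant matrix. By (A3) it is constant. Multiplying $\tilde w$ on the right by $I+(\xi_k-\tilde\xi_k)z^{-k}$ removes it. This operation preserves the relation of Lemma 2 and the form of the monodromy. By induction, $w$ and $\tilde w$ differ by a constant right factor, so the two Lax operators coincide. This proves Theorem 1(a).

### 4.3. Time evolution

Let the data move along one of the flows. Near $\lambda=0$ define $U(t,\lambda)$ by $\dot U=QU$ and $U|_{t=0}=I$. Proposition 1 and (6) give
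$$Z(t)U=UZ(0),\qquad A(t)U(t,0)=A(0),\qquad U(t,0)A(0)^T=A(t)^T.$$

Let $W_t$ have the symbol $[F(x;t)U(t)]$, where the bracket is formed with the data at $t=0$. By Lemma 1(a), $W_t$ differs from the operator $W_0$ of the data at time $t$ by a constant right factor. Hence $\mathcal L(t)=W_t\partial_xW_t^{-1}$. Since $\Pi_\alpha(t)U=U\Pi_\alpha(0)$, we also have $\mathcal R_\alpha(t)=W_t\,e_\alpha(\partial_x)W_t^{-1}$, with $e_\alpha$ taken at $t=0$.

Put $\mathcal R=I$ if $\Pi=I$, and $\mathcal R=\mathcal R_\alpha$ if $\Pi=\Pi_\alpha$. At $t=0$ the operator $P=\dot W_t+\mathcal L^k\mathcal RW_0$ has the symbol
$$p=[\dot F+FQ]+z^k[F\Pi].$$
By (9) and $M=Q+Z^k\Pi$,
$$\operatorname{res}_z e^{(x-y)z}\,p(x,z)D(z)[F(y)](-z)^T=\big\langle(\dot F+FM)(x)\,e^{(x-y)Z},F(y)\big\rangle.$$
By (5), $\dot F+FM$ has the same monodromy in $\lambda$ as $F$, because the terms with $\dot X$ cancel. So the right-hand side vanishes by (10).

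Now (3) and (11) give $(PW_0^{-1})_{<0}=0$. This is the Sato equation
$$\dot W_tW_0^{-1}=-(\mathcal L^k\mathcal R)_{<0},$$
which implies the Lax equations at $t=0$. The initial point is arbitrary, so they hold for all $t$.

Thus the map from data to Lax operators takes our vector fields to the flows of the hierarchy. Its differential is injective, as one sees from $u_1$. This gives the converse implication and the commutativity of the vector fields. Theorem 1 is proved. ∎

## 5. The spectral curve and integrability

### 5.1. The space of spectral curves

Let $1\le n\le N$ and $N\ge2$. By (4), $f=\det(z-Z(\lambda))$ belongs to the affine space $\mathcal B_n$ of monic polynomials of degree $N$ in $z$ with the following properties:

- $f(z,\lambda+2\omega_a)=f(z+2\eta_a,\lambda)$ and $f(-z,-\lambda)=(-1)^Nf(z,\lambda)$;
- the coefficients are holomorphic off the lattice;
- the polar part at $\lambda=0$ is $\sum_{j=1}^nh_j(z)\lambda^{-j}$, with $\deg h_j\le N-j$.

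A polynomial in $z$ with this monodromy and no poles is constant: apply (A3) to its two top coefficients. So $f$ is determined by the $h_j$, up to an additive constant if $N$ is even.

The polynomial $h_j$ has the parity of $N-j$, and $h_1=Nz^{N-1}+\dots$. There are no other restrictions. Indeed, for suitable polynomials $H_j$, any such polar part is that of
$$f=\sum_{j=1}^n\partial_\lambda^{\,j-1}\Big(\frac{\sigma(\lambda+\partial_z)}{\sigma(\lambda)}H_j(z)\Big).\tag{12}$$
For $n=1$ this is the parametrization of D'Hoker and Phong [11]. Let $\epsilon(m)\in\{0,1\}$ be the parity of $m$. Then
$$d=\dim\mathcal B_n=\sum_{j=1}^n\Big(\Big\lfloor\frac{N-j}2\Big\rfloor+1\Big)-\epsilon(N).$$

The function $\varkappa=z+\zeta(\lambda)$ is single-valued, so $f=0$ is an $N$-sheeted cover of $\mathcal E$. A generic $f$ has the following three properties.

*It is irreducible.* Every non-constant monic factor has a pole at $\lambda=0$, and the orders of the poles add. So all members of $\mathcal B_1\subset\mathcal B_n$ are irreducible. Transitivity of the monodromy of the cover persists for nearby $f$.

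*It is smooth over $\lambda\ne0$.* Apply Bertini's theorem to $f+c$ for even $N$, and to $f+c\varkappa$ for odd $N$. In the second case there are finitely many base points, and the $z$-derivative there is non-zero for general $c$.

*It is unramified over $\lambda=0$.* On $n$ sheets $z\sim-\nu_\alpha/\lambda$, with distinct non-zero $\nu_\alpha$ determined by the leading coefficients of the $h_j$. Call the corresponding points $P_\alpha$. On the other $N-n$ sheets, $z$ tends to the distinct roots of $h_n$.

Let $\Gamma$ be the smooth compact curve. The discriminant of $f$ has a pole of order $n(n-1)+2n(N-n)$ at $0$, so the genus is
$$g=Nn-\tfrac12n(n+1)+1.$$
The involution $\iota(z,\lambda)=(-z,-\lambda)$ fixes the points $P_\alpha$. It fixes one more point over $0$ if $N-n$ is odd, and one point over each half-period if $N$ is odd. For even $N$, a fixed point over a half-period would be singular. So the number of fixed points is
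$$2r=n+\epsilon(N-n)+3\epsilon(N).$$
The Prym variety has dimension $p=(g-1+r)/2$. Since $\sum_{j=1}^n\epsilon(N-j)=r-2\epsilon(N)$, we have $d=(g-1-r)/2+n$. Hence
$$d+p=Nn-\tfrac12n(n-1)=\dim\mathcal M-\dim O(n).\tag{13}$$

**Lemma 3.** *The map $\mathcal M\to\mathcal B_n$ is dominant.*

*Proof.* Let $n=1$, so that $d=\lfloor N/2\rfloor$. Put $x_{2j-1}=x_{2j}+\varepsilon y_j$ for $j\le d$. As $\varepsilon\to0$, the characteristic polynomial of $\varepsilon Z$ tends to $z^{\epsilon(N)}\prod_j(z^2+y_j^{-2})$. This depends on $d$ independent parameters.

Now suppose the claim holds for $n-1$, and take generic data $A'$ with $n-1$ components. For $b\in\ker A'$ put
$$a_i=\big((1-\varepsilon^2b_i^2)^{1/2}a_i',\ \varepsilon b_i\big).$$
As $\varepsilon\to0$, all coordinates of $f$ other than $h_n$ tend to those of the old data.

Let $Z^{(0)}$ be the constant term of $Z$ at $\lambda=0$. Let $Z^\perp$ be the orthogonal compression of the old $Z^{(0)}$ to $\ker A'$. Then
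$$h_n=(-1)^n\det\begin{pmatrix}z-Z^{(0)}&A^T\\A&0\end{pmatrix},\qquad \varepsilon^{-2}h_n\to h'_{n-1}(z)\;b^T(z-Z^\perp)^{-1}b.$$
The operator $Z^\perp$ is antisymmetric, and its eigenvalues are the simple roots $\mu$ of $h'_{n-1}$. In an eigenbasis the last factor is $\sum_\mu b_\mu b_{-\mu}/(z-\mu)$. So the limit runs through all polynomials of degree at most $N-n$ with the parity of $N-n$.

The limiting map is therefore a submersion at some point. The same then holds for small $\varepsilon$. ∎

### 5.2. Proof of Theorem 2

Let $\mathcal V$ be the bundle on $\mathcal E$ whose sections are columns with $c(\lambda+2\omega_a)=e^{2\eta_aX}c(\lambda)$. It is a sum of pairwise non-isomorphic line bundles of degree zero, labelled by the $x_i$. The matrix $Z+\zeta(\lambda)$ acts on it.

For generic data all spectral projectors of $Z$ are holomorphic at $\lambda=0$. For the $\Pi_\alpha$ this was noted above. On their common kernel $Z$ is holomorphic, with distinct eigenvalues at $0$. By the spectral correspondence [12], $\mathcal V$ is the direct image of a line bundle $\mathcal F$ on $\Gamma$, and $Z+\zeta$ is multiplication by $\varkappa$.

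The pairing $c(\lambda)^Tc'(-\lambda)$ and (4), together with duality for the cover $\Gamma\to\mathcal E$, give
$$\mathcal F\otimes\iota^*\mathcal F\simeq K_\Gamma.$$
Since $\iota$ has fixed points, such bundles form a single translate $\mathcal P_f$ of the Prym variety.

The pair $(f,\mathcal F)$ determines the $x_i$ up to order. It determines $Z$ up to conjugation by a constant diagonal matrix, $g_{ij}\to d_ig_{ij}/d_j$. Symmetry of $g_{ij}$ forces $d_i^2=d_j^2$ whenever $g_{ij}\ne0$. Irreducibility of $f$ makes the graph of such pairs connected. So $A^TA$ is determined up to the signs of the $a_i$, and it determines $A$ up to $O(n)$.

Thus the map to the irreducible total space $\mathcal P=\bigcup_f\mathcal P_f$ is generically injective modulo the stated symmetries. By (13) it is birational.

The solution of $\dot\Upsilon=M\Upsilon$, $\Upsilon|_{t=0}=I$, identifies the pairs $(\mathcal V,Z)$ at times $0$ and $t$ over $\mathcal E\setminus0$. This follows from (5) and Proposition 1. Near $0$ we have $\Upsilon=Ue^{tK(0)}$, with $U$ holomorphic and invertible.

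Therefore $V_{\alpha,k}$ twists $\mathcal F$ by the transition function $e^{tz^k}$ around $P_\alpha$. This is a linear flow. Up to a common sign, its velocity is the functional
$$\theta\mapsto\operatorname*{res}_{P_\alpha}z^k\theta\tag{14}$$
on holomorphic differentials. The velocity of $V_k$ is the sum of these over $\alpha$.

An anti-invariant $\theta$ is $dz$ times an even series in $z^{-1}$. If (14) vanishes for all odd $k$, then $\theta=0$. So the velocities span the tangent space of $\mathcal P_f$. ∎

## 6. The Hamiltonian problem

### 6.1. An obstruction

**Lemma 4.** *Let $\mathcal U$ be a small ball of generic curves on which the period map of the $\mathcal P_f$ is an immersion. Take a set of flows whose velocities, for a dense set of $f\in\mathcal U$, are not all tangent to one proper complex subtorus of $\mathcal P_f$. If a rational bivector $\pi$ and a rational function $H$ are preserved by these flows, then $V_3\ne\pi(dH)$.*

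*Proof.* We first show that an invariant meromorphic tensor on $\mathcal P|_{\mathcal U}$ becomes holomorphic after shrinking $\mathcal U$. Otherwise its polar divisor would meet one of the above fibres in a non-empty proper subset. The stabilizer of this subset would be a proper closed complex subgroup containing the flows, which is excluded.

By Theorem 2, $\pi$ and $H$ have finitely many branches on $\mathcal P$. The symmetric functions of the branches of $H$ are holomorphic by the previous paragraph, so they are constant on the compact fibres. After shrinking $\mathcal U$, each branch of $H$ is thus a holomorphic function on $\mathcal U$.

Suppose that $V_3=\pi(dH)$. Fix a branch $H_0$, and average $\pi$ over the sheets on which $H=H_0$. The result is an invariant meromorphic bivector $\pi_0$ with $V_3=\pi_0(dH_0)$. Again we may assume that it is holomorphic.

The sum $\Sigma=\sum_ix_i$ is the class of $\det\mathcal V$, so it is a holomorphic map $\mathcal P\to\mathcal E$. Hence $S=\pi_0(d\Sigma)$ is a holomorphic vector field. Its projection to $\mathcal U$ is constant along each compact fibre. So its flow maps fibres isomorphically to fibres and preserves their periods.

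Since the period map is an immersion, $S$ is tangent to the fibres. By antisymmetry,
$$V_3(\Sigma)=-S(H_0)=0.$$
This contradicts (7), which gives $V_3(\Sigma)=3\sum_{i\ne j}g_{ij}^2\wp(x_{ij})\not\equiv0$. ∎

### 6.2. The scalar case

If $V_3=\pi(dH)$ with $\pi$ Poisson, then $V_3$ preserves $\pi$ and $H$. So it suffices to check the hypotheses of Lemma 4 for the single flow $V_3$.

In (12) take $H_1=\prod_j(z-p_j)$. Here $j=\pm1,\dots,\pm m$ with $m=\lfloor N/2\rfloor$, and also $j=0$ if $N$ is odd. We differentiate with respect to the $p_j$ independently and then set $p_{-j}=-p_j$. Let $p_j=sq_j$, where $q$ ranges over a small ball on which the $q_j$ are distinct, and let $s\to+\infty$.

*The periods.* Away from a fixed disc around $\lambda=0$, expanding $f=0$ near $z=p_i$ gives the sheets
$$z_i(\lambda)=p_i-\zeta(\lambda)+\wp(\lambda)\sum_{l\ne i}\frac1{p_i-p_l}+O(s^{-2}).\tag{15}$$
They are $N$ disjoint punctured tori in a curve of genus $N$. Their cycles $\mathsf A_i,\mathsf B_i$ therefore form a canonical basis of homology. The involution sends $\mathsf A_i,\mathsf B_i$ to $-\mathsf A_{-i},-\mathsf B_{-i}$.

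Consider the differentials
$$\theta_j=(\partial z/\partial p_j)_\lambda\,d\lambda=-(\partial\lambda/\partial p_j)_z\,dz.$$
They are holomorphic at finite $z$ because the curve is smooth there. They are holomorphic at $P_1$ because $\lambda=-N/z+O(z^{-2})$.

By (15), their periods on the $i$-th sheet are $2\omega_a\delta_{ij}-2\eta_aJ_{ij}+O(s^{-3})$. Here $J=O(s^{-2})$, and $J_{ij}=(p_i-p_j)^{-2}$ for $i\ne j$. By Legendre's relation, the normalized period matrix has off-diagonal entries
$$\tau_{ij}=c\,(p_i-p_j)^{-2}+O(s^{-3}),\qquad c\ne0.\tag{16}$$
These expansions may be differentiated in $q$, by Cauchy's estimates.

Put $u_j=q_j^2$. Up to constant factors, the Prym periods include
$$\tau_{ij}+\tau_{i,-j}\sim 2cs^{-2}\frac{u_i+u_j}{(u_i-u_j)^2}\quad(1\le i<j\le m),\qquad \tau_{0j}\sim\frac{cs^{-2}}{u_j}\quad(N\text{ odd}).$$
For odd $N\ge3$, the second family shows that the period map is an immersion for large $s$. For even $N\ge6$, take any three indices $i,j,l$. The Jacobian of the three corresponding functions $(u+u')/(u-u')^2$ is
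$$\pm6\,[(u_i-u_j)(u_j-u_l)(u_l-u_i)]^{-2}\ne0.$$
So the period map is an immersion in this case too.

*The velocity.* Substitute $z=s\tilde z$ and $\lambda=\tilde\lambda/s$ in (12). On a large circle $|\tilde z|=\mathrm{const}$, the branch through $P_1$ is
$$\lambda=-\sum_j(z-p_j)^{-1}+O(s^{-5}).$$
So $\theta_j\sim dz/(z-p_j)^2$ there, and by (14) the value of $s^{-2}V_3$ on $\theta_j$ tends to $\pm3q_j^2$. Identify $H_1(\Gamma,\mathbb R)$ with $H_1(\mathcal E,\mathbb R)^N=\mathbb C^N$ by means of the sheets. Then
$$s^{-2}V_3\to\pm3(q_j^2)_j.\tag{17}$$

A subtorus tangent to $V_3$ corresponds to a rational subspace of the anti-invariant homology whose real span $L$ is complex and contains $V_3$. There are countably many rational subspaces. For each of them these conditions are real-analytic on our connected domain of generic curves. By Baire's theorem, it is enough to show that no proper $L$ satisfies them identically.

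By (17), such an $L$ contains all anti-invariant vectors with vanishing $0$-th component. For even $N$ this is the whole space. For odd $N$ it has real codimension two, so $L$ would be equal to it. Then $L$ would be the complex span of the cycles $\mathsf A_j+\mathsf A_{-j}$, $j\ge1$, and would contain $\mathsf B_j+\mathsf B_{-j}$. This forces $\tau_{0j}+\tau_{0,-j}=0$, contrary to (16).

Lemma 4 now proves Theorem 3(a). ∎

**Remark 3.** The equations in [7] contain an additional constant velocity, common to all poles. It affects neither (17) nor the fact that $V_3(\Sigma)\not\equiv0$, so the theorem covers them too. Some restriction on $N$ is necessary. For $N=2$ one can take $\{x_1,x_2\}=-3\wp(x_{12})/\wp'(x_{12})$ and $H=\wp(x_{12})$.

### 6.3. The matrix case

By Theorem 2, the velocities of the $V_{\alpha,k}$ span the tangent space. So Theorem 3(b) follows from Lemma 4 and the next statement.

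**Proposition 3.** *For $n<N$ and $N\ge15$, the period map of the $\mathcal P_f$ is an immersion at a generic point of $\mathcal B_n$.*

*Proof. Step 1: a function $\chi$ on $\Gamma$ whose only poles are at most simple ones at the $P_\alpha$ is constant.*

Write $\chi=\sum_{j\le m}\chi_j(\lambda)\varkappa^j$ with $m<N$ and $\chi_m\ne0$. The $\chi_j$ are elliptic. They are holomorphic for $\lambda\ne0$ because the curve is smooth there. The leading coefficient is a divided difference over any $m+1$ sheets:
$$\chi_m=\sum_s\frac{\chi|_s}{\prod_{s'\ne s}(z_s-z_{s'})}.$$
Near $\lambda=0$, choose the sheets so that one of them passes through $P_1$.

If $m\ge2$, every term is $O(\lambda)$. Then $\chi_m$ is an entire elliptic function vanishing at $0$, a contradiction. If $m=1$, every term is bounded, so $\chi_1$ is constant. The function $\chi_0=\chi-\chi_1\varkappa$ then has at most one simple pole on $\mathcal E$, so it is constant too. But $\varkappa$ has poles on the other $N-n>0$ sheets, so $\chi_1=0$. The case $m=0$ is immediate.

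*Step 2: every $\delta f\ne0$ gives a non-trivial first order deformation of $\Gamma$.*

Suppose the deformation is trivial. Since $g\ge2$, the trivialization is unique and $\iota$ is constant in it. The variation $\delta\lambda$ is an odd holomorphic function, so it vanishes. Then $\delta\varkappa$ is odd and has at most simple poles, at the $P_\alpha$. It vanishes by Step 1. So $\delta f=0$ on $\Gamma$, and $\delta f=0$ identically because its degree in $z$ is less than $N$.

*Step 3: a generic $\Gamma$ has no map of degree at most $8$ to $\mathbb P^1$.*

The smooth members of $\mathcal B_1$ are tangential covers of degree $N$ and genus $N$. By Treibich's theorem [13] (see also [14, Section 4]), they carry no linear series with negative Brill–Noether number. So their gonality is at least $N/2+1>8$. They are specializations of members of $\mathcal B_n$. The gonality of the normalization of an integral fibre does not increase under specialization, by the theory of admissible covers [15].

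*Step 4: the infinitesimal Torelli argument* (as in [16]).

Let $C=\Gamma/\iota$ have genus $g_0$, and let $\mathcal N$ be the line bundle of degree $r\ge1$ defining the double cover. The anti-invariant differentials on $\Gamma$ form $H^0(K_C\otimes\mathcal N)$. The codifferential of the Prym period map is the multiplication map
$$\operatorname{Sym}^2H^0(K_C\otimes\mathcal N)\to H^0(K_C^2\otimes\mathcal N^2).\tag{18}$$
Its target is the space of invariant quadratic differentials, which is dual to the deformations of $(\Gamma,\iota)$. By Step 2, it suffices to show that (18) is surjective.

By Step 3, $C$ has gonality at least $5$. So it is not hyperelliptic, trigonal or a plane quintic, and $\operatorname{Cliff}C\ge2$.

Suppose that $\mathcal N^{-1}(y+y')$ has a section for some $y,y'\in C$. Then the pull-back of $y+y'$ is equivalent to an effective divisor with odd multiplicities at the fixed points. This gives a pencil of degree $4$ on $\Gamma$, which is impossible. So $K_C\otimes\mathcal N$ is very ample.

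The Green–Lazarsfeld theorem [17, Theorem 1] states that a very ample line bundle $L$ on $C$ is normally generated if
$$\deg L\ge2g_0+1-2h^1(L)-\operatorname{Cliff}C.$$
Here $\deg(K_C\otimes\mathcal N)=2g_0-2+r\ge2g_0-1$, so (18) is surjective. ∎

## 7. Conclusion

Equations (2) describe all flows of the matrix and multi-component CKP hierarchies on elliptic Lax operators, and each of their solutions gives a solution of the hierarchy. The system is integrable: it has $d$ independent integrals and $p$ independent commuting flows, with $d+p$ equal to the dimension of the reduced phase space. In the cases covered by Theorem 3, this integrability does not come from a rational Hamiltonian structure.

Several questions remain open. Theorem 3 does not cover $n=1$, $N=4$, or the matrix case with $N<15$ or $n\ge N$. For $n>1$ we assumed invariance under all flows. This assumption could be dropped if $V_3$ were shown to be tangent to no proper subtorus of a very general Prym variety. Finally, the obstruction uses the centre of mass, so it does not decide whether the relative motion alone is Hamiltonian.

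## Appendix: The Weierstrass and Kronecker functions

Let $\sigma$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ be the Weierstrass functions of $\mathcal E=\mathbb C/(2\omega_1\mathbb Z+2\omega_2\mathbb Z)$, with $\operatorname{Im}(\omega_2/\omega_1)>0$. Put $\eta_a=\zeta(\omega_a)$. Then
$$\zeta(x+2\omega_a)=\zeta(x)+2\eta_a,\qquad \zeta(x)=x^{-1}+O(x^3).$$
The Kronecker function is
$$\phi(x,\lambda)=\frac{\sigma(x+\lambda)}{\sigma(x)\sigma(\lambda)}=\frac1\lambda+\zeta(x)+O(\lambda).$$
It is symmetric in its arguments, and
$$\phi(-x,-\lambda)=-\phi(x,\lambda),\qquad \phi(x,\lambda+2\omega_a)=e^{2\eta_ax}\phi(x,\lambda).$$
Comparing polar parts in $\lambda$ and using the zero at $\lambda=x_{ij}$, one obtains
$$\phi(x_{ij},\lambda)\phi(x_{ji},\lambda)=\wp(\lambda)-\wp(x_{ij}),\tag{A1}$$
$$\phi(x_{il},\lambda)\phi(x_{lj},\lambda)\phi(x_{ji},\lambda)=-\tfrac12\wp'(\lambda)-\big(\zeta(x_{ij})+\zeta(x_{jl})+\zeta(x_{li})\big)\wp(\lambda)+s_{ijl}.\tag{A2}$$
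An entire function with constant increments along both periods is linear. Legendre's relation $\eta_1\omega_2-\eta_2\omega_1=\pi i/2$ therefore gives, for entire $u$,
$$u(x+2\omega_a)=u(x)+2\eta_ac\quad(a=1,2)\quad\Longrightarrow\quad c=0,\ \ u=\mathrm{const}.\tag{A3}$$
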